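\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,hmargin=1.0in,vmargin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\exx}{\mathrm{ex}^*}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The generalized Tur\'an theorem in random graphs]{A short proof of the generalized Tur\'an theorem in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Samotij and Shikhelman determined how many copies of a $2$-balanced graph $T$ an $H$-free subgraph of $G(n,p)$ can typically have. When $m_2(H) \le m_2(T)$, their answer involves a sequence of thresholds arising from coverings of $H$ by copies of $T$. We give a short, self-contained proof of this theorem that uses no hypergraph containers, no exponential tail bounds, and no correlation inequalities. The main step is to resample a few entries of a uniformly random independent sequence in a hypergraph and apply the Cauchy--Schwarz inequality.
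\end{abstract}

\maketitle

\section{Introduction}

The Tur\'an number $\ex(n,H)$ is the largest number of edges that an $n$-vertex graph can have without containing a copy of $H$. By the theorem of Erd\H{o}s and Stone~\cite{ESt}, it equals $\big(1-\frac{1}{\chi(H)-1}+o(1)\big)\binom{n}{2}$.

The problem has been extended in two directions that are relevant here. In the first, the host graph $K_n$ is replaced by the binomial random graph $G(n,p)$. Conlon and Gowers~\cite{CG} (under a balancedness assumption on $H$) and Schacht~\cite{Sc} showed that if $p \gg n^{-1/m_2(H)}$, then w.h.p.\footnote{That is, with probability $1-o(1)$ as $n \to \infty$. We write $a \ll b$ and $b \gg a$ for $a = o(b)$.} the largest $H$-free subgraph of $G(n,p)$ has $\big(\ex(n,H)+o(n^2)\big)p$ edges. Here
\[
  m_2(H) = \max\left\{\frac{e_{H'}-1}{v_{H'}-2} : H' \subseteq H,\ e_{H'} \ge 2\right\}
\]
is the \emph{$2$-density} of $H$, and $H$ is called \emph{$2$-balanced} if the maximum is attained at $H'=H$. In the second direction, developed by Alon and Shikhelman~\cite{ASh}, one counts copies of a fixed graph $T$ in place of edges.

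Combining the two leads to $\ex\big(G(n,p),T,H\big)$, the maximum number of copies of $T$ over all $H$-free subgraphs of $G(n,p)$. This variable was studied by Alon, Kostochka, and Shikhelman~\cite{AKS} for complete $T$ and by Samotij and Shikhelman~\cite{SS} for all $2$-balanced $T$. If $m_2(H) > m_2(T)$, then the threshold is still $n^{-1/m_2(H)}$. The main result of~\cite{SS}, stated below as Theorem~\ref{thm:main}, covers the more delicate case $m_2(H) \le m_2(T)$.

The proof in~\cite{SS}, which is the only one we know of, rests on the hypergraph container theorem of Balogh, Morris, and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}. It combines a version of that theorem for several hypergraphs with the inequalities of Janson and Harris and a union bound over fingerprints. The union bound is carried out differently on the two sides of $p = n^{-1/m_2(T)}$, and on one side it needs a consistency property of the fingerprints. Campos and Samotij~\cite{CS} and Nenadov and Pham~\cite{NP} have since found short proofs of the container theorem; see also the alternatives due to Nenadov~\cite{NenKLR,NenProb}. Substituting one of these shortens the first ingredient, but the passage from containers to $G(n,p)$ remains. The recent dense model theorems~\cite{ABLM,NenDense} concern random sets whose elements are chosen independently, so they do not apply directly to the set of copies of $T$ in $G(n,p)$.

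In this paper we prove Theorem~\ref{thm:main} from scratch and with none of these ingredients. The only outside facts used are the inequalities of Markov, Chebyshev, and Cauchy--Schwarz. There is no induction on the uniformity, and a single argument gives the upper bound for all $p$ above the threshold.

\subsection{Notations and definitions}

We follow the terminology of~\cite{SS}. The graphs $T$ and $H$ are fixed and have at least two edges each, and $H$ is not a subgraph of $T$.\footnote{This is implicit in~\cite{SS}. If $H \subseteq T$, then $\ex(G,T,H)=0$ for every $G$, and a single copy of $T$ is a covering, whose $T$-density is undefined. If this covering is listed first and given threshold $0$, then the theorem is trivially true.} The set of copies of $T$ in a graph $G$ is denoted by $T(G)$ and its size by $\N_T(G)$. The union of the members of a collection $F$ of copies of $T$ is denoted by $U(F)$. Two collections have the same \emph{type}, or are \emph{copies} of each other, if some bijection between the vertex sets of their unions carries one collection onto the other.

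A collection $F$ of pairwise edge-disjoint copies of $T$ is a \emph{$T$-covering} of $H$ if $U(F)$ contains a copy of $H$ and no proper subcollection has this property. Coverings have bounded size, so the number of their types is finite. The \emph{$T$-density} of a collection $F$ of two or more pairwise edge-disjoint copies of $T$ is
\[
  m_T(F) = \max\left\{\frac{e_T(|F'|-1)}{v_{U(F')}-v_T} : F' \subseteq F,\ |F'| \ge 2\right\},
\]
where a fraction with denominator zero is read as $\infty$. Let $F^e$ be a collection formed by gluing a copy of $T$ along each edge of $H$, using $v_T-2$ new vertices each time. The value of $m_T(F^e)$ does not depend on how the gluing is done.

Given a family $\F$ of coverings, we call a set $\T \subseteq T(K_n)$ \emph{$\F$-free} if it includes no copy of any $F \in \F$, and we write $\exx(n,T,\F)$ for the largest size of such a set.

\begin{definition}
  List the types of $T$-coverings $F$ of $H$ with $m_T(F) \le m_T(F^e)$ as $F_1, \dotsc, F_k$, so that $m_T(F_1) \le \dotsb \le m_T(F_k)$. This list is the \emph{$T$-resolution} of $H$. Its \emph{threshold sequence} consists of $p_0 = n^{-v_T/e_T}$ and the numbers $p_i = n^{-1/m_T(F_i)}$, $i \in [k]$. We put $\F_i = \{F_1, \dotsc, F_i\}$, so that $\F_0 = \emptyset$.
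\end{definition}

\subsection{Statement of the main theorem}

\begin{theorem}[Samotij and Shikhelman~\cite{SS}]
  \label{thm:main}
  Let $T$ be $2$-balanced and let $m_2(H) \le m_2(T)$. With the above notation, the following are true for each $i \in [k]$.
  \begin{enumerate}[label=(\roman*)]
  \item
    \label{item:lower}
    If $p_0 \ll p \ll p_i$, then w.h.p.
    \[
      \ex\big(G(n,p),T,H\big) \ge \big(\exx(n,T,\F_{i-1}) + o(n^{v_T})\big)p^{e_T}.
    \]
  \item
    \label{item:upper}
    If $p \gg p_i$, then w.h.p.
    \[
      \ex\big(G(n,p),T,H\big) \le \big(\exx(n,T,\F_i) + o(n^{v_T})\big)p^{e_T}.
    \]
  \end{enumerate}
\end{theorem}

\subsection{Structure of the paper}

Section~\ref{sec:outline} explains the plan and the origins of its parts. Section~\ref{sec:tools} contains the resampling lemma and three routine estimates. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} records what else the argument gives.

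\section{Proof outline}
\label{sec:outline}

Part~\ref{item:lower} is proved by deletion, essentially as in~\cite{SS}. For part~\ref{item:upper}, let $N = \N_T(K_n)$, let $\mu = Np^{e_T}$, and write $\exx(n,T,\F_i) = (\pi+o(1))N$. Choose $m$ somewhat larger than $Np_i^{e_T}$. We show that at most $\big((\pi+o(1))N\big)^m$ sequences of $m$ copies of $T$ in $K_n$ are $\F_i$-free. Edge-disjoint copies appear in $G(n,p)$ independently, so in expectation $G(n,p)$ has at most $\big((\pi+o(1))\mu\big)^m$ such sequences with edge-disjoint entries. One $H$-free subgraph with noticeably more than $\pi\mu$ copies of $T$ would supply exponentially more, and Markov's inequality rules this out.

To count the sequences, we bound the average number of ways to extend one by a further entry. Take a uniformly random $\F_i$-free sequence and let $W$ be the set of copies of $T$ compatible with its last $m-s$ entries, where $s \approx Np_i^{e_T} \ll m$. Now try to overwrite each of the first $s$ entries with a fresh random copy. By symmetry, almost all fresh copies that land in $W$ are accepted, and the accepted ones form an $\F_i$-free set. Thus a random sample from $W$ is nearly $\F_i$-free. It follows that $W$ includes few coverings from $\F_i$, and so $|W| \le (\pi+o(1))N$ on average.

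The resulting count is of a kind well known to follow from containers~\cite{BMS,ST}. What we believe to be new is its proof through Lemma~\ref{lem:resampling}. The update rule there is that of the Metropolis algorithm~\cite{Met}. Learning about a random independent set by resampling part of it is an idea familiar from work of Shearer~\cite{Sh} and Alon~\cite{Al} and from the occupancy method~\cite{DJPR}. The closest work in the present context is~\cite{CS}, where the hard-core model is used to construct containers. Applying Markov's inequality to long sequences of disjoint copies is the idea behind the deletion method of R\"odl and Ruci\'nski~\cite{RR} (see also~\cite[Lemma~2.1]{NenDense}), and approaching the random Tur\'an problem by counting $H$-free graphs is part of the program of Kohayakawa, \L uczak, and R\"odl~\cite{KLR}. The hypergraph of coverings, the estimate of its degrees, and the calculations in Sections~\ref{sec:densities} and~\ref{sec:small} are adapted from~\cite{SS}.

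\section{Tools and Preliminary Results}
\label{sec:tools}

\subsection{Resampling lemma}

Let $\HH$ be a hypergraph on a set $V$ of $N$ vertices, all of whose edges have between $2$ and $r$ elements. A sequence of vertices, possibly with repetitions, is \emph{independent} if its set of entries includes no edge of $\HH$. Constant sequences are independent, so independent sequences of every length exist. For a hypergraph $\GG$, let $\Delta_\ell(\GG)$ be the largest number of edges of $\GG$ that contain a common set of $\ell$ vertices.

\begin{lemma}
  \label{lem:resampling}
  Let $2 \le u \le r \le s < m$ be integers, let $X = (X_1, \dotsc, X_m)$ be chosen uniformly from the independent sequences of length $m$, and let
  \[
    W = \big\{v \in V : (X_{s+1}, \dotsc, X_m, v) \text{ is independent}\big\}.
  \]
  If $\GG \subseteq \HH$ is $u$-uniform and $\Delta_\ell(\GG) \le D(s/N)^{\ell-1}$ for all $\ell \in [u]$, then
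  \[
    \E\big[e(\GG[W])\big] = O\big(\sqrt{s/m} \cdot DN\big),
  \]
  where the implicit constant depends only on $r$.
\end{lemma}

\begin{proof}
  Choose $Y_1, \dotsc, Y_s \in V$ uniformly at random, independently of one another and of $X$. Starting from $X$, do the following for $j = 1, \dotsc, s$. If replacing the $j$th entry of the current sequence by $Y_j$ gives an independent sequence, then make this replacement and call $Y_j$ \emph{accepted}. Otherwise, change nothing and call $Y_j$ \emph{rejected}.

  If two independent sequences differ exactly in position $j$, then step $j$ takes each of them to the other with probability $1/N$. Every step thus has a symmetric transition matrix, so the current sequence is uniformly distributed at all times. Its last $m-s$ entries, which determine $W$, never change. Call $j \in [s]$ \emph{bad} if $Y_j \in W$ and yet $Y_j$ is rejected. We claim that
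  \begin{equation}
    \label{eq:bad}
    \Pr(j \text{ is bad}) \le rs/m.
  \end{equation}
  Just before step $j$, the current sequence is uniform and does not depend on $Y_j$. We may therefore shuffle its entries outside position $j$ by a uniformly random permutation without changing the probability in~\eqref{eq:bad}. The shuffle has no effect on whether $Y_j$ is rejected. If it is rejected, then fix, before shuffling, at most $r-1$ entries outside position $j$ that form an edge together with $Y_j$. For $j$ to be bad after the shuffle, one of these entries must land in the first $s$ positions. This has probability at most $(r-1)\frac{s-1}{m-1}$, which proves~\eqref{eq:bad}.

  Put $q = s/N$ and write $Y_J = \{Y_j : j \in J\}$ for $J \subseteq [s]$. Let $d_j$ be the number of $u$-element sets $J \subseteq [s]$ with $j \in J$ and $Y_J \in \GG$. There are $O(s^{u-1}s^{u-\ell})$ pairs $J, J'$ of $u$-element sets that contain $j$ and satisfy $|J \cap J'| = \ell$. For each such pair, since $e(\GG) \le DN$,
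  \[
    \Pr(Y_J \in \GG) \le \frac{u!\,D}{N^{u-1}}
    \qquad\text{and}\qquad
    \Pr(Y_{J'} \in \GG \mid Y_J \in \GG) \le \frac{u!\,\Delta_\ell(\GG)}{N^{u-\ell}}.
  \]
  Hence
  \begin{equation}
    \label{eq:second-moment}
    \E[d_j^2] = O\left(\sum_{\ell=1}^u Dq^{u-1} \cdot \Delta_\ell(\GG)q^{u-\ell}\right) = O\big(D^2q^{2u-2}\big).
  \end{equation}

  Finally, let $Z$ be the number of $u$-element sets $J \subseteq [s]$ with $Y_J \in \GG[W]$. As $W$ is determined by $X$ alone,
  \[
    \E[Z] = \binom{s}{u}\frac{u!}{N^u} \cdot \E\big[e(\GG[W])\big] \ge (q/u)^u \cdot \E\big[e(\GG[W])\big].
  \]
  All accepted vertices appear in the final sequence, which is independent. So every set counted by $Z$ contains a bad index, and $Z \le \sum_{j \text{ bad}} d_j$. By the Cauchy--Schwarz inequality, \eqref{eq:bad}, and~\eqref{eq:second-moment},
  \[
    \E[Z] \le \sum_{j=1}^s \sqrt{\Pr(j \text{ is bad}) \cdot \E[d_j^2]} = O\big(s \cdot \sqrt{s/m} \cdot Dq^{u-1}\big) = O\big(\sqrt{s/m} \cdot DNq^u\big).
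  \]
  Comparing the two estimates of $\E[Z]$ gives the lemma.
\end{proof}

\subsection{Supersaturation}

From now on, $N = \N_T(K_n)$; note that $N = \Theta(n^{v_T})$ and $N \le n^{v_T}$. The next lemma is the classical averaging argument of~\cite{ES,KNS}. In it, $\N_F(\T)$ is the number of copies of $F$ included in $\T$.

\begin{lemma}
  \label{lem:supersaturation}
  Let $\F$ be a finite family of coverings and put $\pi_t = \exx(t,T,\F)/\N_T(K_t)$. If $v_T \le t \le n$, then every $\T \subseteq T(K_n)$ satisfies
  \[
    \frac{|\T|}{N} \le \pi_t + \sum_{F \in \F} \N_F(\T) \cdot (t/n)^{v_{U(F)}}.
  \]
  In particular, the sequence $(\pi_t)$ is nonincreasing.
\end{lemma}

\begin{proof}
  Choose $t$ vertices of $K_n$ uniformly at random, without repetition, and consider the proportion of the copies of $T$ on these vertices that belong to $\T$. By symmetry, its expectation is $|\T|/N$. The proportion is at most $1$, and it exceeds $\pi_t$ only if all vertices of some copy in $\T$ of some $F \in \F$ were chosen. For a given copy of $F$, this has probability at most $(t/n)^{v_{U(F)}}$. The inequality follows, and applying it to a largest $\F$-free set gives $\pi_n \le \pi_t$.
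\end{proof}

\subsection{Properties of graph densities}
\label{sec:densities}

Write $p_F = n^{-1/m_T(F)}$. The definition of $T$-density says precisely that
\begin{equation}
  \label{eq:density}
  \min\left\{n^{v_{U(F')}-v_T}\,p_F^{e_T(|F'|-1)} : F' \subseteq F,\ |F'| \ge 2\right\} = 1.
\end{equation}
The expression being minimized also equals $1$ when $|F'| = 1$.

\begin{lemma}
  \label{lem:thresholds}
  Under the assumptions of Theorem~\ref{thm:main}, $p_0 \le p_i \le n^{-1/m_2(T)}$ for all $i \in [k]$.
\end{lemma}

\begin{proof}
  Any $\ell$ copies of $T$ span at most $\ell v_T$ vertices, so $m_T(F_i) \ge e_T/v_T$, which is the first inequality. For the second, let $F' \subseteq F^e$ have $\ell \ge 2$ members and let $H'$ be the graph formed by the corresponding $\ell$ edges of $H$. Then
  \[
    v_{U(F')} - v_T = (v_{H'}-2) + (\ell-1)(v_T-2) \ge \frac{\ell-1}{m_2(H)} + \frac{(\ell-1)(e_T-1)}{m_2(T)} \ge \frac{(\ell-1)e_T}{m_2(T)}.
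  \]
  Therefore $m_T(F_i) \le m_T(F^e) \le m_2(T)$.
\end{proof}

\subsection{Small subgraphs in $G(n,p)$}
\label{sec:small}

Let $\mu = Np^{e_T}$. For $b \in [e_T]$, let $Q_b$ be the number of ordered pairs of (possibly equal) copies of $T$ in $G(n,p)$ that have exactly $b$ common edges.

\begin{lemma}
  \label{lem:overlaps}
  Under the assumptions of Theorem~\ref{thm:main}, $\E[Q_b] = O\big((p/p_i)^{e_T-b}\mu\big)$ for all $i \in [k]$ and $b \in [e_T]$.
\end{lemma}

\begin{proof}
  Suppose that two copies of $T$ share $b$ edges and $v$ vertices. Their intersection is a subgraph of each, so $b-1 \le m_2(T)(v-2)$, whereas $e_T-1 = m_2(T)(v_T-2)$. Thus $e_T-b \ge m_2(T)(v_T-v)$, and Lemma~\ref{lem:thresholds} yields $n^{v_T-v} \le p_i^{-(e_T-b)}$. For each $v$, there are $O(Nn^{v_T-v})$ such pairs in $K_n$, and each lies in $G(n,p)$ with probability $p^{e_T}p^{e_T-b}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
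\label{sec:proof}

Fix $i \in [k]$, let $G \sim G(n,p)$, and put $\omega = p/p_i$.

\begin{proof}[Proof of part~\ref{item:lower}]
  Here $\omega \to 0$ and $\mu \to \infty$. Fix a largest $\F_{i-1}$-free set $\T \subseteq T(K_n)$ and let $\cR = \T \cap T(G)$. By Lemma~\ref{lem:overlaps}, the variance of $|\cR|$ is at most $\sum_b \E[Q_b] = O(\mu)$. By Chebyshev's inequality, w.h.p.
  \[
    |\cR| = \exx(n,T,\F_{i-1})\,p^{e_T} + o(\mu).
  \]

  We remove two kinds of members from $\cR$. First, remove those that share an edge with another member. Being $2$-balanced, $T$ has no isolated vertices, so distinct copies of $T$ share fewer than $e_T$ edges. The expected number of members removed is thus at most $\sum_{b<e_T}\E[Q_b] = o(\mu)$.

  Second, consider in turn each of the finitely many types $F \notin \F_{i-1}$ of $T$-coverings of $H$. We have $m_T(F) \ge m_T(F_i)$, and so $p \ll p_F$. Let $F' \subseteq F$ attain the minimum in~\eqref{eq:density} and remove all members of all copies of $F'$ in $\cR$. The expected number of these is
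  \[
    O\big(n^{v_{U(F')}}p^{e_T|F'|}\big) = O\big(\mu \cdot (p/p_F)^{e_T(|F'|-1)}\big) = o(\mu).
  \]

  By Markov's inequality, w.h.p.\ the remaining collection $\cR'$ has $|\cR| - o(\mu)$ members. They are pairwise edge-disjoint, and $\cR'$ includes no $T$-covering of $H$ of any type. Hence $U(\cR') \subseteq G$ is $H$-free, since otherwise a minimal subcollection whose union contains $H$ would be a covering. This graph has at least $|\cR'|$ copies of $T$.
\end{proof}

\begin{proof}[Proof of part~\ref{item:upper}]
  Here $\omega \to \infty$. Let $\lambda = n^{v_T}p_i^{e_T}$, so that $\mu = \Theta(\omega^{e_T}\lambda)$ and, by Lemma~\ref{lem:thresholds}, $\lambda \ge 1$. Define $\pi_t$ as in Lemma~\ref{lem:supersaturation} with $\F = \F_i$ and let $\pi = \lim_t \pi_t$. Since $\pi\mu \le \pi_n\mu = \exx(n,T,\F_i)\,p^{e_T}$, it is enough to fix $\delta > 0$ and show that w.h.p.\ $\ex(G,T,H) < (\pi+5\delta)\mu$.

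  For $F \in \F_i$, let $\GG_F$ be the $|F|$-uniform hypergraph on $T(K_n)$ formed by the copies of $F$. Let $\HH$ be the union of these hypergraphs and let $I_m$ be the number of independent sequences of length $m$ in $\HH$.

  \begin{claim}
    \label{claim:count}
    If $m \gg \lambda$, then $I_m \le \big((\pi+2\delta)N\big)^m$ for all large $n$.
  \end{claim}

  \begin{proof}
    Let $r = \max_{F \in \F_i}|F|$ and $s = r\lceil\lambda\rceil$, so that $s \ge r$, $s \ll m$, and $s/N \ge p_i^{e_T}$. Let $F \in \F_i$ and $1 \le \ell \le |F|$. If $\ell$ given copies of $T$ lie in a copy of $F$, then they play the role of some $F' \subseteq F$, and only $v_{U(F)}-v_{U(F')}$ vertices remain to be chosen. By~\eqref{eq:density} and the inequality $p_F \le p_i$,
    \[
      \Delta_\ell(\GG_F) = O\Big(\max_{F' \subseteq F,\,|F'|=\ell} n^{v_{U(F)}-v_{U(F')}}\Big) = O\big(n^{v_{U(F)}-v_T}(s/N)^{\ell-1}\big).
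    \]
    Thus $\GG_F$ satisfies the assumption of Lemma~\ref{lem:resampling} with $DN = O(n^{v_{U(F)}})$.

    Fix $t$ with $\pi_t < \pi+\delta$ and let $m_0 = \lceil\sqrt{sm}\rceil$, so that $s \ll m_0 \ll m$. Given $h \ge m_0$, let $X$ and $W$ be as in Lemma~\ref{lem:resampling}, for sequences of length $h$. Every vertex that extends $X$ to an independent sequence of length $h+1$ lies in $W$. Lemmas~\ref{lem:supersaturation} and~\ref{lem:resampling} therefore give
    \[
      \frac{I_{h+1}}{NI_h} \le \frac{\E[|W|]}{N} \le \pi_t + \sum_{F \in \F_i}\E\big[e(\GG_F[W])\big] \cdot (t/n)^{v_{U(F)}} \le \pi_t + O\big(\sqrt{s/m_0}\big) \le \pi+\delta
    \]
    for all large $n$, uniformly in $h$. Multiplying these inequalities and using $I_{m_0} \le N^{m_0}$, we obtain $I_m \le N^m(\pi+\delta)^{m-m_0}$. The claim follows, as $m_0 = o(m)$.
  \end{proof}

  Set $m = \lceil\lambda\sqrt{\omega}\rceil$. Call a copy of $T$ in $G$ \emph{crowded} if it shares an edge with more than $\delta\mu/m$ copies of $T$ in $G$, itself included. By Lemma~\ref{lem:overlaps}, the expected number of crowded copies is at most
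  \begin{equation}
    \label{eq:crowded}
    \frac{m}{\delta\mu}\sum_{b=1}^{e_T}\E[Q_b] = O\big(m\omega^{e_T-1}\big) = O\big(\mu/\sqrt{\omega}\big) = o(\mu).
  \end{equation}
  Let $M$ be the number of independent sequences that consist of $m$ pairwise edge-disjoint copies of $T$ in $G$. By Claim~\ref{claim:count},
  \[
    \E[M] \le I_m\,p^{e_Tm} \le \big((\pi+2\delta)\mu\big)^m.
  \]
  As $m \to \infty$, Markov's inequality shows that w.h.p.\ at most $\delta\mu$ copies are crowded and $M < \big((\pi+3\delta)\mu\big)^m$.

  Assume that both events hold, and suppose that some $H$-free $G_0 \subseteq G$ has at least $(\pi+5\delta)\mu$ copies of $T$. Choose, one at a time, $m$ pairwise edge-disjoint copies of $T$ in $G_0$ that are not crowded. Each chosen copy excludes at most $\delta\mu/m$ copies from later steps, so there are always at least $(\pi+3\delta)\mu$ options. Every sequence obtained is independent, because $T(G_0)$ includes no $T$-covering of $H$. Thus $M \ge \big((\pi+3\delta)\mu\big)^m$, a contradiction.
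\end{proof}

\section{Concluding remarks and open questions}
\label{sec:remarks}

The proof of part~\ref{item:upper} uses the density assumptions on $T$ and $H$ only in~\eqref{eq:crowded}, and it never uses the minimality of coverings. Let $T$ be any graph with an edge. Let $\F$ be a finite nonempty family of collections, each consisting of two or more pairwise edge-disjoint copies of $T$ whose union contains $H$. Put
\[
  \lambda = \max_{F \in \F} n^{v_T}p_F^{e_T}
  \qquad\text{and}\qquad
  \Phi = \min\big\{n^{v_{T'}}p^{e_{T'}} : T' \subseteq T,\ e_{T'} \ge 1\big\}.
\]
Counting pairs as in Lemma~\ref{lem:overlaps} gives $\sum_b\E[Q_b] = O(\mu^2/\Phi)$, so the left-hand side of~\eqref{eq:crowded} is $o(\mu)$ whenever $m \ll \Phi$. If $\Phi \gg \lambda$, we may run the same proof with $\lambda \ll m \ll \Phi$ and conclude that w.h.p.
\[
  \ex\big(G(n,p),T,H\big) \le \big(\exx(n,T,\F)+o(n^{v_T})\big)p^{e_T}.
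\]
For $\F = \{F^e\}$ one has $\lambda = n^{2-1/m_2(H)}$, and two known results follow.

\begin{itemize}[itemsep=4pt]
\item
  For $T = K_2$ we have $\Phi = n^2p$, and we recover the upper bound in the theorem of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sc}, for every $H$ with at least two edges.
\item
  If $m_2(H) > m_2(T)$ and $p \gg n^{-1/m_2(H)}$, then again $\Phi = n^2p \gg \lambda$. Together with the identity $\exx(n,T,\{F^e\}) = \ex(K_n,T,H)+o(n^{v_T})$ proved in~\cite{SS}, this recovers the upper bound of~\cite{SS} in that case as well.
\end{itemize}

Our argument does not evaluate the numbers $\exx(n,T,\F_i)$. In particular, it does not answer the question raised in~\cite{SS} of whether $\ex\big(G(n,p),T,H\big)$ can have more than one phase transition.

\end{document}
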